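\documentclass{amsart}

\usepackage{amssymb}

\newcommand{\mfT}{{\mathfrak T}}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\curl}{curl}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}

\title[Symmetric form of a $2D$ Green-Naghdi system]{Symmetric form and well-posedness of a modified $2D$ Green-Naghdi system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Israwi proved that a variant of the $2D$ Green-Naghdi equations is well-posed for large times, with no loss of regularity and uniformly in the shallowness parameter. We give a short proof of this theorem. When the divergence and the curl of the velocity are added to the unknowns, the model becomes a first order symmetric hyperbolic system, projected onto a fixed translation invariant subspace of $L^2$. The classical energy method then applies, and the only commutators involved are those of $\Lambda^s$ with polynomial coefficients. Finally, we show that erasing one unknown gives the same result for the standard Green-Naghdi equations.
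\end{abstract}

\maketitle

\section{Introduction}

\subsection{General setting}
The Green-Naghdi equations approximate the motion of a shallow layer of ideal fluid with a free surface, without any restriction on the amplitude of the waves (see \cite{LB} for their derivation and \cite{AL} for their justification). In dimensionless variables, the fluid lies between the bottom $z=-1+\eps b(X)$ and the surface $z=\eps\zeta(t,X)$, where $X\in\R^2$, so that its depth is
$$
h=1+\eps(\zeta-b).
$$
The parameter $\eps\in(0,1)$ is the ratio of the amplitude to the depth, and $\mu\in(0,1)$ is the squared ratio of the depth to the wavelength. The unknowns are $\zeta$ and the averaged horizontal velocity $v=(V_1,V_2)^T$. We study the variant introduced by Israwi \cite{Is}:
\begin{equation}\label{GN}
\left\{
\begin{array}{l}
\partial_t\zeta+\nabla\cdot(hv)=0,\\[1mm]
\mfT\big(\partial_tv+\eps(v\cdot\nabla)v\big)+h\nabla\zeta+\mu\eps\big\{\tfrac23\nabla(h^3Q)+\Re\big\}=0,
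\end{array}
\right.
\end{equation}
where $\mfT=h+\mu(\mathcal T-\nabla^\perp\curl)$ and
\begin{align*}
\mathcal Tw&=-\tfrac13\nabla(h^3\nabla\cdot w)+\tfrac\eps2\big[\nabla(h^2\nabla b\cdot w)-h^2(\nabla\cdot w)\nabla b\big]+\eps^2h(\nabla b\cdot w)\nabla b,\\
\Re&=\tfrac\eps2\nabla(h^2B)+\eps h^2Q\,\nabla b+\eps^2hB\,\nabla b,\\
Q&=\partial_1v\cdot\partial_2v^\perp+(\nabla\cdot v)^2,\qquad B=\textstyle\sum_{i,j=1}^2V_iV_j\,\partial_i\partial_jb.
\end{align*}
The standard equations are obtained by removing $\nabla^\perp\curl$ from $\mfT$.

In $1D$, the Cauchy problem was solved by Li \cite{Li} for flat bottoms and by Israwi \cite{Is1} for general bottoms; Inci \cite{Inci} later gave a Lagrangian proof of local existence. In $2D$, Alvarez-Samaniego and Lannes \cite{AL2} used a Nash-Moser scheme, which loses derivatives. The main theorem of \cite{Is} states that no such loss occurs for (\ref{GN}): for every real $s>2$, the system is well-posed in the energy space $X^s$ for times of order $1/\eps$, uniformly in $\mu$. The proof inverts $\mfT$, estimates one by one the terms of the linearized system, including commutators with $\mfT^{-1}$, and refers to \cite{AL2,Is1} for the elliptic estimates, the linear Cauchy problem and the Picard iteration. Duch\^ene and Israwi \cite{DI} then removed the loss for the standard equations, for integers $s\ge4$, by means of good unknowns in the sense of Alinhac. They also sketch direct a priori estimates in an appendix; see also \cite{FI,Du}.

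Our aim is a complete proof of the theorem of \cite{Is} that needs no linearized problem, no iteration, no commutator with $\mfT^{-1}$ and no good unknown. It rests on one observation. The vector $W=(\zeta,v,\sqrt\mu\,\nabla\cdot v,\sqrt\mu\curl v)$ belongs to a subspace $\cH$ of $L^2$ defined by constraints with \emph{constant coefficients}, and (\ref{GN}) says exactly that
$$
A_0\partial_tW+A_1\partial_1W+A_2\partial_2W+\eps F\quad\mbox{is orthogonal to }\cH,
$$
where the matrices $A_\alpha$ are symmetric, $A_0$ is positive, and $A_\alpha$, $F$ are polynomials in $W$. Since scalar Fourier multipliers preserve $\cH$, the constraint does not interfere with the energy estimates. The elliptic theory of $\mfT$ shrinks to a short bound on $\partial_tW$, and the uniformity in $\mu$ to a single product estimate.

Writing the Green-Naghdi equations as a constrained first order system is not a new idea. It is done in \cite{FPPS,NPT,Du}, where the extra unknowns are vertical velocities and the constraints depend on $h$ and $b$. Closest to our point of view is the work of Duch\^ene, Duran and Msheik \cite{DDM}. They study symmetric systems with a constant coefficient stiff term, for integer regularity and well-prepared data, and apply their theory to a hyperbolic relaxation of the standard equations. Projected symmetric systems appear there as singular limits, as in \cite{Sch}. Here (\ref{GN}) is itself put in this form and solved directly. The method we then use is the classical one for symmetric systems and for the incompressible Euler equations \cite{Fr,Ma,MB}.

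\subsection{Organization of the paper}
The symmetric form of (\ref{GN}) is derived in Section \ref{deriv}. Section \ref{prelim} contains the bounds on its coefficients, and Section \ref{energy} the energy estimates. The main theorem is stated and proved in Section \ref{main}. Section \ref{standard} deals with the standard equations.

\subsection{Notation}
We fix a real number $s>2$ and a function $b\in C_b^\infty(\R^2)$, that is, smooth and bounded with all its derivatives. We write $(\cdot,\cdot)$ and $|\cdot|_2$ for the inner product and the norm of $L^2(\R^2)$, and we set $\Lambda=(1-\Delta)^{1/2}$ and $|f|_{H^\sigma}=|\Lambda^\sigma f|_2$. The embedding $H^{s-1}\subset L^\infty$ is used without mention.

We set $v^\perp=(-V_2,V_1)^T$, $\nabla^\perp=(-\partial_2,\partial_1)^T$, $\curl v=\partial_1V_2-\partial_2V_1$, $\partial_0=\partial_t$ and $D_t=\partial_t+\eps v\cdot\nabla$. The index $\alpha$ ranges over $\{0,1,2\}$.

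The symbol $C(\cdot)$ stands for a positive nondecreasing function which may change from line to line. This function, like the constants hidden in $\lesssim$, may depend on $s$ and $b$, but \emph{not on $\eps$, $\mu$ or the truncation parameter $N$}.

As in \cite{Is}, $X^\sigma$ is the space $H^\sigma\times(H^{\sigma+1})^2$ with the norm
$$
|(\zeta,v)|_{X^\sigma}^2=|\zeta|_{H^\sigma}^2+|v|_{H^\sigma}^2+\mu|\nabla\cdot v|_{H^\sigma}^2+\mu|\curl v|_{H^\sigma}^2 .
$$

\section{Derivation of the symmetric form of the model}\label{deriv}

\subsection{The unknowns}
To $U=(\zeta,v)$ we associate the $\R^5$-valued function
$$
W=LU=(\zeta,v,q,r),\qquad q=\sqrt\mu\,\nabla\cdot v,\quad r=\sqrt\mu\curl v,
$$
and we set $\cH=LX^0$. Since $|\nabla v|_{H^\sigma}^2=|\nabla\cdot v|_{H^\sigma}^2+|\curl v|_{H^\sigma}^2$, the space $\cH$ is closed in $(L^2)^5$, and $L$ is an isometry from $X^\sigma$ onto $\cH\cap H^\sigma$ for all $\sigma\ge0$. An integration by parts shows that, for $(f,g,k,l)\in L^2\times(L^2)^2\times L^2\times L^2$,
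\begin{equation}\label{perp}
(f,g,k,l)\perp\cH\quad\Longleftrightarrow\quad f=0\ \mbox{ and }\ g-\sqrt\mu\,\nabla k-\sqrt\mu\,\nabla^\perp l=0 .
\end{equation}

\begin{definition}\label{defsol}
A solution of (\ref{GN}) on an interval is a function $U$ which satisfies (\ref{GN}) for almost every $t$ and which, on each compact subinterval, is bounded in $X^s$, is Lipschitz in $X^0$, and has a depth bounded from below by a positive constant.
\end{definition}

The Lipschitz condition gives a meaning to $\mfT\partial_tv$. It is automatic when, as in \cite{Is}, the system is written as $\partial_tU=\cdots$ by means of $\mfT^{-1}:H^{-1}\to H^1$. Uniqueness in this class therefore contains the uniqueness statement of \cite{Is}.

\subsection{The symmetric system}
Let $n=\eps\sqrt\mu\,\nabla b$. In block form with respect to $(\zeta,v,q,r)$, define
$$
A_0=\begin{pmatrix}
1&0&0&0\\
0&h(\mathrm{Id}+nn^T)&-\frac12h^2n&0\\[1mm]
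0&-\frac12h^2n^T&\frac13h^3&0\\
0&0&0&1
\end{pmatrix},\qquad
A_j=\eps V_jA_0+hS_j\quad(j=1,2),
$$
where $S_1,S_2$ are the constant symmetric matrices such that $S_1\partial_1W+S_2\partial_2W=(\nabla\cdot v,\nabla\zeta,0,0)$. Define also
$$
F=\frac{q}{\sqrt\mu}\begin{pmatrix}0\\ \frac12h^2q\,n\\[1mm] -\frac13h^3q\\ r\end{pmatrix}
+\begin{pmatrix}-v\cdot\nabla b\\ \eps\sqrt\mu\,hB\,n\\[1mm] -\frac12\eps\sqrt\mu\,h^2B\\ 0\end{pmatrix},
\qquad
\cR(W)=\sum_\alpha A_\alpha\partial_\alpha W+\eps F .
$$

\begin{proposition}\label{form}
Let $U$ have the regularity required in Definition \ref{defsol}. Then $U$ solves (\ref{GN}) if and only if $W=LU$ satisfies $\cR(W)\perp\cH$ for almost every $t$.
\end{proposition}

\begin{proof}
Set $a=D_tv$ and
$$
\gamma=\sqrt\mu\,(\nabla\cdot a-2\eps Q),\qquad \theta=n\cdot a+\eps^2\sqrt\mu\,B .
$$
Collecting the terms of $\mathcal T$ and $\Re$, we see that the left-hand sides of (\ref{GN}) are $f$ and $g-\sqrt\mu\,\nabla k-\sqrt\mu\,\nabla^\perp l$, with
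\begin{align*}
f&=D_t\zeta+h\nabla\cdot v-\eps v\cdot\nabla b, & g&=ha+h\nabla\zeta+\big(h\theta-\tfrac12h^2\gamma\big)n,\\
k&=\tfrac13h^3\gamma-\tfrac12h^2\theta, & l&=\sqrt\mu\curl a .
\end{align*}
The two identities
\begin{align*}
\nabla\cdot\big((v\cdot\nabla)v\big)&=v\cdot\nabla(\nabla\cdot v)-(\nabla\cdot v)^2+2Q,\\
\curl\big((v\cdot\nabla)v\big)&=v\cdot\nabla(\curl v)+(\nabla\cdot v)\curl v
\end{align*}
give $\gamma=D_tq-\eps\mu^{-1/2}q^2$ and $l=D_tr+\eps\mu^{-1/2}qr$. After substitution,
$$
(f,g,k,l)=A_0D_tW+h(S_1\partial_1W+S_2\partial_2W)+\eps F=\cR(W),
$$
and (\ref{perp}) concludes the proof.
\end{proof}

The matrices $A_\alpha$ are symmetric. Moreover, if $h>0$ and $Z=(Z_1,Z_2,Z_3,Z_4)\in\R\times\R^2\times\R\times\R$, then completing a square, as is done for $\mfT$ in \cite{Is}, gives
\begin{equation}\label{pos}
\begin{aligned}
Z\cdot A_0Z&=Z_1^2+h|Z_2|^2+h\big(n\cdot Z_2-\tfrac12hZ_3\big)^2+\tfrac1{12}h^3Z_3^2+Z_4^2\\
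&\ge\min\big(1,\tfrac1{12}h^3\big)\,|Z|^2 .
\end{aligned}
\end{equation}

\section{Mathematical analysis of the symmetric system}

\subsection{Preliminary results}\label{prelim}
The only estimates we quote are the usual ones for products and commutators. The first is
\begin{equation}\label{tame}
|uw|_{H^s}\lesssim|u|_{L^\infty}|w|_{H^s}+|u|_{H^s}|w|_{L^\infty}.
\end{equation}
Next, let $0\le\sigma\le s$ and $u=u_1+u_2$, with $u_1\in C_b^\infty$ and $u_2\in H^s$. Then, for some integer $m$ depending only on $s$,
\begin{equation}\label{com}
|[\Lambda^\sigma,u]w|_2\lesssim\big(|u_1|_{W^{m,\infty}}+|u_2|_{H^s}\big)|w|_{H^{\sigma-1}},
\end{equation}
and consequently $|uw|_{H^\sigma}\lesssim(|u_1|_{W^{m,\infty}}+|u_2|_{H^s})|w|_{H^\sigma}$. See \cite[Appendix B]{La} for (\ref{tame}) and for the contribution of $u_2$, and \cite[Chapter I]{AG} for that of $u_1$.

\begin{lemma}\label{coef}
Let $W\in\cH\cap H^s$ and $0\le\sigma\le s$. Then, with $C=C(|W|_{H^s})$,
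\begin{gather*}
|A_\alpha Z|_{H^\sigma}\le C|Z|_{H^\sigma},\qquad |[\Lambda^\sigma,A_\alpha]Z|_2\le\eps C|Z|_{H^{\sigma-1}},\\
|\nabla A_\alpha|_{L^\infty}\le\eps C,\qquad |F|_{H^s}\le C .
\end{gather*}
\end{lemma}

\begin{proof}
Each entry of $A_\alpha$ has the form $c+\eps u$, where $c$ is a number and $u$ is a polynomial in $\zeta,v,b,\nabla b,\eps,\sqrt\mu$. Write $u=u_1+u_2$, where $u_1$ is the value of $u$ at $W=0$. Then $|u_1|_{W^{m,\infty}}\lesssim1$. Also $|u_2|_{H^s}\le C$, because $H^s$ is an algebra on which $C_b^\infty$ acts by multiplication. The bounds on $A_\alpha$ thus follow from (\ref{com}).

Since $F$ vanishes at $W=0$, the same argument bounds it, provided that we control $\mu^{-1/2}q^2$ and $\mu^{-1/2}qr$. As $W\in\cH$, we have $|q|_{L^\infty}+|r|_{L^\infty}\lesssim\sqrt\mu\,|\nabla v|_{L^\infty}$. By (\ref{tame}),
\[
\mu^{-1/2}\big(|q^2|_{H^s}+|qr|_{H^s}\big)\lesssim|\nabla v|_{L^\infty}|W|_{H^s}\lesssim|W|_{H^s}^2 .\qedhere
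\]
\end{proof}

\subsection{Energy estimates}\label{energy}
We use the basic identity for symmetric systems, obtained by an integration by parts:
\begin{equation}\label{id}
\frac{d}{dt}(A_0Z,Z)=2\sum_\alpha(A_\alpha\partial_\alpha Z,Z)+\sum_\alpha\big((\partial_\alpha A_\alpha)Z,Z\big).
\end{equation}
For $W\in\cH\cap H^s$ with $\inf h>0$, we set
$$
\rho(W)=|W|_{H^s}+\frac1{\inf h},\qquad E(W)=\big(A_0(W)\Lambda^sW,\Lambda^sW\big).
$$

Let $J_N$ be the Fourier truncation to $|\xi|\le N$, and let $\cH_N=J_N\cH$. The $\cH_N$ form an increasing sequence of closed subspaces of $\cH$, with dense union. Each of them is stable under every $\Lambda^\sigma$, and all Sobolev norms are equivalent on it. We consider the Galerkin problem
\begin{equation}\label{gal}
W^N(t)\in\cH_N,\qquad \cR(W^N)\perp\cH_N,\qquad W^N(0)=J_NW_0 .
\end{equation}

\begin{proposition}\label{unif}
For every $K>0$ there exist $T,M>0$, depending only on $K$, $s$ and $b$, with the following property. If $W_0\in\cH\cap H^s$ has positive minimal depth, $\rho(W_0)\le K$ and $N$ is large enough, then (\ref{gal}) has a solution on $I=[-T/\eps,T/\eps]$, with positive minimal depth, and on this interval
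$$
\rho(W^N)\le M,\qquad |\partial_tW^N|_{H^{s-1}}\le M,\qquad \Big|\frac d{dt}E(W^N)\Big|\le\eps M .
$$
\end{proposition}

\begin{proof}
We drop the index $N$ from $W^N$ and write $\cR(W)=A_0\partial_tW+G$. Let $\Pi_N$ be the orthogonal projector onto $\cH_N$. By (\ref{pos}), $\Pi_NA_0$ is coercive on $\cH_N$ when $\inf h>0$. Thus (\ref{gal}) is the ordinary differential equation $\partial_tW=-(\Pi_NA_0)^{-1}\Pi_NG$, whose right-hand side is smooth on the open subset $\{\inf h>0\}$ of $\cH_N$. For $N$ large we have $\rho(J_NW_0)\le2K$, because $J_NW_0\to W_0$ in $H^s$, and there is a local solution. Below, $C$ stands for $C(\rho(W(t)))$.

\smallskip
\noindent$\bullet$ \emph{Estimate of $\partial_tW$.} Let $0\le\sigma\le s-1$. Since $\cR(W)$ is orthogonal to $\Lambda^{2\sigma}\partial_tW\in\cH_N$,
$$
(A_0\Lambda^\sigma\partial_tW,\Lambda^\sigma\partial_tW)=-\big(\Lambda^\sigma G+[\Lambda^\sigma,A_0]\partial_tW,\Lambda^\sigma\partial_tW\big).
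$$
By Lemma \ref{coef}, $|G|_{H^{s-1}}\le C$. With (\ref{pos}), this gives $|\partial_tW|_2\le C$ for $\sigma=0$, where the commutator vanishes, and $|\partial_tW|_{H^\sigma}\le C(1+|\partial_tW|_{H^{\sigma-1}})$ in general. Taking successively $\sigma=\min(j,s-1)$ for $j=1,2,\dots$, we obtain
\begin{equation}\label{dt}
|\partial_tW|_{H^{s-1}}\le C,\quad\mbox{and hence}\quad |\partial_th|_{L^\infty}+|\partial_tA_0|_{L^\infty}\le\eps C .
\end{equation}

\smallskip
\noindent$\bullet$ \emph{Estimate of $E(W)$.} Let $Z=\Lambda^sW$. Then
$$
\sum_\alpha A_\alpha\partial_\alpha Z=\Lambda^s\cR(W)-\sum_\alpha[\Lambda^s,A_\alpha]\partial_\alpha W-\eps\Lambda^sF .
$$
The first term on the right is orthogonal to $Z$, because $\Lambda^{2s}W\in\cH_N$. The other terms are bounded in $L^2$ by $\eps C$, by Lemma \ref{coef} and (\ref{dt}), and $\partial_\alpha A_\alpha$ is bounded in $L^\infty$ by $\eps C$ for the same reasons. So (\ref{id}) yields
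\begin{equation}\label{dE}
\Big|\frac d{dt}E(W)\Big|\le\eps C .
\end{equation}

\smallskip
The locally Lipschitz function $y=E(W)+1/\inf h$ satisfies $\rho(W)\le C(y)$, by (\ref{pos}). Hence (\ref{dt}) and (\ref{dE}) give $|y'|\le\eps C_1(y)$ almost everywhere, with $C_1$ nondecreasing, while $y(0)\le C_2(K)$. Set $T=1/C_1(C_2(K)+1)$. Then $y\le C_2(K)+1$ for $|t|\le T/\eps$, as long as the solution exists. This bounds $\rho(W)$ and, by (\ref{dt}), $\partial_tW$. The solution therefore extends to the whole of $I$, with the stated bounds.
\end{proof}

The second estimate compares two functions in $L^2$. It need not be uniform in $\mu$.

\begin{proposition}\label{stab}
Let $W$ and $\widetilde W$ be bounded in $H^s$ and Lipschitz in $L^2$ on a compact interval $I\ni0$. Assume that the depth $h$ of $W$ has a positive lower bound, and that $\partial_th$ and $\partial_t\widetilde W$ are bounded in $L^\infty$. Then $Z=W-\widetilde W$ satisfies
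$$
\sup_I|Z|_2^2\le C_*\Big(|Z(0)|_2^2+\int_I\big|\big(\cR(W)-\cR(\widetilde W),Z\big)\big|\,dt\Big),
$$
where $C_*$ depends only on these bounds, on $|I|$, and on $s,b,\mu$.
\end{proposition}

\begin{proof}
We have
\begin{align*}
\sum_\alpha A_\alpha(W)\partial_\alpha Z={}&\cR(W)-\cR(\widetilde W)\\
&-\sum_\alpha\big(A_\alpha(W)-A_\alpha(\widetilde W)\big)\partial_\alpha\widetilde W-\eps\big(F(W)-F(\widetilde W)\big).
\end{align*}
Since $A_\alpha$ and $F$ are polynomials in $W$ with bounded coefficients, the second line is bounded pointwise by $C_*|Z|$. The matrices $\partial_\alpha A_\alpha(W)$ are bounded too, as $A_0$ depends on $W$ only through $h$. The result follows from (\ref{id}), (\ref{pos}) and Gronwall's lemma.
\end{proof}

\subsection{Main result}\label{main}
We can now prove Theorem 1 of \cite{Is}. Its assumption that $s\ge t_0+1$ for some $t_0>1$ is the same as $s>2$.

\begin{theorem}\label{th}
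Let $b\in C_b^\infty(\R^2)$, $s>2$ and $\eps,\mu\in(0,1)$. Let $U_0=(\zeta_0,v_0)\in X^s$ satisfy $1+\eps(\zeta_0-b)\ge h_{min}>0$. Then (\ref{GN}) has a unique maximal solution
$$
U\in C\big([0,T_{max}/\eps);X^s\big)
$$
with $U(0)=U_0$, and $\inf_{\R^2}h(t,\cdot)>0$ at each time. The number $T_{max}\in(0,\infty]$ has a positive lower bound which depends only on $s$, $b$ and an upper bound for $|U_0|_{X^s}+1/h_{min}$, and not on $\eps$ or $\mu$. If $T_{max}<\infty$, then the norm blows up or the depth vanishes:
\begin{equation}\label{blow}
\max\Big(|U(t)|_{X^s},\ \frac1{\inf_{\R^2}h(t,\cdot)}\Big)\longrightarrow\infty\quad\mbox{as}\quad t\to T_{max}/\eps .
\end{equation}
\end{theorem}

\begin{remark}
In \cite{Is} the alternative (\ref{blow}) is written as two limits joined by ``or''. We read it in the customary sense (\ref{blow}), which is what the standard continuation argument gives. Thus the norm tends to infinity if the depth stays away from zero; otherwise we do not claim that either quantity has a limit on its own. The norm is however unbounded in all cases. Indeed, $D_th=-\eps h\nabla\cdot v$ implies $\inf h(t,\cdot)\ge h_{min}\exp(-\eps\int_0^t|\nabla\cdot v|_{L^\infty})$, so a bounded norm would contradict (\ref{blow}).
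\end{remark}

\begin{proof}
Let $W_0=LU_0$ and $K\ge\rho(W_0)$, and let $T$, $M$, $I$ and $W^N$ be given by Proposition \ref{unif}.

\smallskip
\noindent$\bullet$ \emph{Existence on $I$.} Let $N'\ge N$ and $Z=W^{N'}-W^N$. We have $\cR(W^{N'})\perp Z$ and $\cR(W^N)\perp J_NZ$. Moreover, $|\cR(W^N)|_2\le C(M)$ by Lemma \ref{coef}. Therefore
$$
\big|\big(\cR(W^{N'})-\cR(W^N),Z\big)\big|=\big|\big(\cR(W^N),(1-J_N)Z\big)\big|\le C(M)N^{-s}.
$$
By Proposition \ref{stab}, $W^N$ converges in $C(I;L^2)$ to some $W=LU$. The limit satisfies $W(0)=W_0$, $\rho(W)\le M$ and $|\partial_tW|_{H^{s-1}}\le M$. By interpolation, the convergence holds in $C(I;H^2)$, and in particular uniformly, while $\partial_tW^N\rightharpoonup\partial_tW$ weakly in $L^2(I\times\R^2)$. So $\cR(W^N)\rightharpoonup\cR(W)$ weakly in that space. It follows that, for almost every $t$, $\cR(W)$ is orthogonal to every $\cH_N$, and hence to $\cH$. By Proposition \ref{form}, $U$ is a solution on $I$.

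\smallskip
\noindent$\bullet$ \emph{Continuity at $t=0$.} We argue as in \cite[Chapter 2]{Ma}. By (\ref{pos}), the formula $\|Z\|^2=(A_0(W_0)\Lambda^sZ,\Lambda^sZ)$ defines an equivalent Hilbert norm on $H^s$. Proposition \ref{unif} gives
$$
\|W^N(t)\|^2\le E(J_NW_0)+M|t|+M^2\,\big|A_0(W^N(t))-A_0(W_0)\big|_{L^\infty}.
$$
Let $N\to\infty$. Since $W^N(t)\rightharpoonup W(t)$ in $H^s$ and $|W(t)-W_0|_{L^\infty}\lesssim M|t|$, we obtain $\|W(t)\|^2\le\|W_0\|^2+C(M)|t|$. As $t\to0$, from either side, $W(t)$ tends to $W_0$ weakly in $H^s$, because it is bounded in $H^s$ and continuous in $L^2$. By the last inequality, the convergence is strong.

\smallskip
\noindent$\bullet$ \emph{Uniqueness and continuity at all times.} Let now $U$ be any solution on any interval, and let $t_1$ be a point of that interval. Let $\widetilde W$ be the solution constructed above with the value $LU(t_1)$ at time $t_1$. The first equation of (\ref{GN}) shows that the time derivative of the depth of $U$ is bounded in $L^\infty$ near $t_1$. Both $\cR(LU)$ and $\cR(\widetilde W)$ are orthogonal to $LU-\widetilde W\in\cH$. Hence $LU=\widetilde W$ near $t_1$, by Proposition \ref{stab}.

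This has two consequences. First, every solution is continuous in $X^s$, at every time. Second, the set of times at which two solutions agree is open as well as closed, which proves uniqueness.

\smallskip
\noindent$\bullet$ \emph{The maximal solution.} By uniqueness, the solutions issued from $U_0$ glue into a maximal one, and $T_{max}\ge T$. Suppose that $T_{max}<\infty$ and that (\ref{blow}) fails. Then $\rho(LU(t_j))$ is bounded along a sequence $t_j\to T_{max}/\eps$. The solutions issued from $U(t_j)$ at time $t_j$ have a lifespan bounded from below independently of $j$. For large $j$ they extend $U$ beyond $T_{max}/\eps$, a contradiction.
\end{proof}

\subsection{The standard Green-Naghdi equations}\label{standard}
The curl term is not needed for the above proof. Let $Y^\sigma$ be the space of all $(\zeta,v)\in(H^\sigma)^3$ such that $\nabla\cdot v\in H^\sigma$, with the norm given by $|(\zeta,v)|_{Y^\sigma}^2=|\zeta|_{H^\sigma}^2+|v|_{H^\sigma}^2+\mu|\nabla\cdot v|_{H^\sigma}^2$. The next result is the one of \cite{DI} as far as the absence of loss is concerned; we state it because the proof covers every real $s>2$ at no cost.

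\begin{theorem}
Theorem \ref{th} remains true for the standard equations, that is, for (\ref{GN}) with $\mfT=h+\mu\mathcal T$, if $X^s$ and $X^0$ are replaced by $Y^s$ and $Y^0$ in its statement and in Definition \ref{defsol}.
\end{theorem}

\begin{proof}
Erase the last component of $L$ and $F$, and the last row and column of the $A_\alpha$. The remaining entries do not involve $r$. The map $L$ is an isometry from $Y^\sigma$ onto $\cH\cap H^\sigma$, where now $\cH=LY^0$. Since test functions are dense in $Y^0$, (\ref{perp}) holds without $l$, and Proposition \ref{form} follows from the same computation. The bound (\ref{pos}), Lemma \ref{coef}, Propositions \ref{unif} and \ref{stab} and the proof of Theorem \ref{th} are unchanged.
\end{proof}

\end{document}
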